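\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\epsilon}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of quantitative rigidity\\
for elliptic differential inclusions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lamy, Lorent and Peng showed that every smooth compact connected curve
$K\subset\R^{2\times2}$ on which $|M-M'|^2\leq C_*\det(M-M')$ satisfies
\begin{align*}
\inf_{M\in K}\int_{B_{1/2}}|Du-M|^2\,dx\leq C\int_{B_1}\dist^2(Du,K)\,dx
\qquad\forall u\in H^1(B_1;\R^2).
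\end{align*}
We give a short and direct proof of this estimate. It combines an integration
by parts, a pointwise bound on the second derivatives of a mollification of
$u$, and the embedding $W^{1,1}\subset L^2$. It needs no Lipschitz truncation,
elliptic regularity, Korn inequality or compactness argument.
\end{abstract}

\section{Introduction}

A map whose gradient is a rotation at every point of a connected domain is
affine. This fact goes back to Liouville, and Reshetnyak \cite{Res67} showed
that it persists for Sobolev maps and is stable under approximation. Its sharp
quantitative form is due to Friesecke, James and M\"uller \cite{FJM02}: on a
bounded Lipschitz domain, the $L^2$ distance from $Du$ to the best constant
rotation is controlled by the $L^2$ norm of $\dist(Du,SO(n))$. Estimates of the
same kind were later found for two incompatible wells \cite{CM04,DS06} and for
compact sets of conformal matrices \cite{FZ05}.

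Lamy, Lorent and Peng \cite{LLP24} discovered that in the plane $SO(2)$ can be
replaced by any elliptic curve of matrices. The purpose of this note is to give
an elementary proof of their theorem. We write $B_r\subset\R^2$ for the disc of
radius $r$ centered at the origin, and $|\cdot|$ for the Euclidean norm of
vectors, matrices and tensors.

\begin{theorem}[{\cite[Theorem~1.1]{LLP24}}]\label{t:main}
Suppose that $K$ is a smooth compact connected one-dimensional submanifold of
$\R^{2\times2}$ and that, for some $C_*>0$,
\begin{align}\label{eq:ellipt}
|M-M'|^2\leq C_*\det(M-M')\qquad\forall M,M'\in K.
\end{align}
Then there is a constant $C=C(K)$ such that every $u\in H^1(B_1;\R^2)$ satisfies
\begin{align}\label{eq:main}
\inf_{M\in K}\int_{B_{1/2}}|Du-M|^2\,dx\leq C\int_{B_1}\dist^2(Du,K)\,dx.
\end{align}
\end{theorem}

\begin{remark}
The absence of rank-one connections, which is also listed as a hypothesis in
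\cite{LLP24}, follows from \eqref{eq:ellipt}. Since \eqref{eq:main} is
invariant under scaling, a standard Whitney covering argument turns it into an
estimate with the same bounded connected Lipschitz domain on both sides, see
\cite{FJM02} or \cite[Lemma~3.2]{Con26}.
\end{remark}

We know of two earlier proofs. The original one \cite{LLP24} follows the
strategy of \cite{FJM02,FZ05}. After a Lipschitz truncation, $K$ is embedded in
graphs of smooth monotone vector fields, and $u$ is replaced by a solution of
the associated quasilinear equations. The De Giorgi--Nash theorem, the rigidity
of exact solutions and a compactness argument show that its gradient is
uniformly close to a constant. One can then linearize and apply a Korn-type
inequality on the tangent lines of $K$, which comes from the work of Smith
\cite{Smi70}.

The second proof is due to Borken \cite{Bor26}, who characterized the compact
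$C^1$ submanifolds of $\R^{m\times n}$ that satisfy an $L^p$ rigidity estimate,
$1<p<\infty$. They are those which are rigid for approximating sequences and
have rigid tangent spaces. That result is much more general than
Theorem~\ref{t:main}, and we do not recover it. Its proof also uses Smith's
inequality, together with truncation, maximal functions and an adaptation of
the John--Nirenberg argument. To deduce Theorem~\ref{t:main} one must in
addition verify rigidity for approximating sequences.

Both proofs thus start from a qualitative rigidity statement and a linear
integral inequality. We use neither. Their role is taken by a pointwise bound
on a mollification of $u$. Fix $\rho\in C_c^\infty(B_1)$ with $\rho\geq0$ and
$\int\rho=1$. For $0<h<1$ let $\rho_h=h^{-2}\rho(\cdot/h)$ and $u_h=u*\rho_h$,
which is smooth in $B_{1-h}$.

\begin{proposition}\label{p:point}
Under the assumptions of Theorem~\ref{t:main}, there is $C=C(K)$ such that
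\begin{align}\label{eq:point}
h\,|D^2u_h(x)|\leq C\fint_{B_h(x)}\Big(\dist(Du,K)+|Du-A|^2\Big)\,dz
\end{align}
for all $u\in H^1(B_1;\R^2)$, $0<h<1$, $x\in B_{1-h}$ and $A\in K$.
\end{proposition}

What matters in \eqref{eq:point} is that the oscillation $|Du-A|$ is squared.
Indeed, ignore for a moment the terms involving $\dist(Du,K)$. Ellipticity
bounds the increments of $Du$ at scale $h$, in $L^2$, by $Chq$, where $q$ is
the $L^2$ oscillation of $Du$. By \eqref{eq:point}, the $L^1$ norm of $D^2u_h$
is then at most $C(hq)^2/h=Chq^2$. In the plane, this norm controls the $L^2$
oscillation of $Du_h$. As $K$ is bounded, so is $q$, and we arrive at
$q\leq Chq$. A small fixed $h$ allows us to absorb the right-hand side. The
first of these estimates loses a little in the radius of the disc, which we
compensate by choosing that radius well.

The individual tools have well-known sources. The bound on increments is
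\v{S}ver\'ak's difference quotient argument for elliptic inclusions
\cite{Sve93}, with an error term added. The linear algebra in
Proposition~\ref{p:point} is a quantitative form of the computation which gives
exact rigidity in \cite[Lemma~2.1]{LLP24}. That mollification violates a smooth
constraint only to second order is the principle behind the commutator estimate
of Constantin, E and Titi \cite{CET94}, which was applied to the eikonal
equation and a related inclusion in \cite{DI15,LLP20}. The choice of radius is
the classical device of weighted interior norms, see \cite[Chapter~6]{GT}. Our
contribution is to observe that these tools, joined by the Sobolev inequality
in $L^1$, already give the optimal estimate.

Section~\ref{s:basic} contains two lemmas, one on the tangent lines of $K$ and
one on the increments of $Du$. We prove Proposition~\ref{p:point} in
Section~\ref{s:point} and Theorem~\ref{t:main} in Section~\ref{s:proof}.

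\section{Basic ingredients: tangent lines and finite differences}
\label{s:basic}

From now on $K$ is as in Theorem~\ref{t:main}, and $C$ denotes a constant that
depends only on $K$ and may change from line to line. For $A\in K$, let $T_A$
be a unit tangent vector to $K$ at $A$, and let $P_A$ be the orthogonal
projection of $\R^{2\times2}$ onto $T_A^\perp$. We write $(f)_r$ for the
average of $f$ on $B_r$. Given $u\in H^1(B_1;\R^2)$ and $0<r\leq1$, we set
\begin{align*}
&d=\dist(Du,K),\qquad \e=\|d\|_{L^2(B_1)},\\
&q(r)=\|Du-(Du)_r\|_{L^2(B_r)}=\min_{X\in\R^{2\times2}}\|Du-X\|_{L^2(B_r)}.
\end{align*}

\begin{lemma}\label{l:tangent}
For all $A\in K$, $\xi\in\R^2$ and $X\in\R^{2\times2}$,
\begin{align}
&|\xi|\leq C_*|T_A\xi|,\label{eq:invert}\\
&|P_A(X-A)|\leq\dist(X,K)+C|X-A|^2.\label{eq:taylor}
\end{align}
\end{lemma}

\begin{lemma}\label{l:diff}
If $0<r<t\leq1$ and $|y|\leq(t-r)/2$, then
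\begin{align*}
\|Du(\cdot+y)-Du\|_{L^2(B_r)}\leq C\Big(\e+\frac{|y|}{t-r}\,q(t)\Big).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:tangent}]
Parametrize $K$ by arc length, with $\gamma(0)=A$ and $\gamma'(0)=T_A$.
Applying \eqref{eq:ellipt} to $\gamma(s)$ and $\gamma(0)$, dividing by $s^2$
and letting $s\to0$, we get $\det T_A\geq1/C_*$. The two singular values of
$T_A$ are at most $|T_A|=1$, so both are at least $1/C_*$. This is
\eqref{eq:invert}.

Let $M\in K$ be a nearest point to $X$, so that $|M-A|\leq2|X-A|$. Since $K$ is
compact and embedded, $M=\gamma(s)$ for some $|s|\leq C|M-A|$. Taylor's formula
gives $|P_A(M-A)|\leq Cs^2\leq C|X-A|^2$. Adding
$|P_A(X-M)|\leq\dist(X,K)$ yields \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:diff}]
Let $s=(r+t)/2$, and take $\eta\in C_c^\infty(B_s)$ with $0\leq\eta\leq1$,
$\eta=1$ on $B_r$ and $|\nabla\eta|\leq4/(t-r)$. For $x\in B_s$ define
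\begin{align*}
v(x)=u(x+y)-u(x)-(Du)_t\,y=\int_0^1\big(Du(x+\tau y)-(Du)_t\big)\,y\,d\tau.
\end{align*}
Then $Dv=Du(\cdot+y)-Du$ and $\|v\|_{L^2(B_s)}\leq|y|\,q(t)$.

At a.e.\ $x\in B_s$, choose points $M,M'\in K$ nearest to $Du(x)$ and
$Du(x+y)$. The matrix $Y=D(\eta v)(x)$ can be written as
\begin{align*}
Y=\eta(x)(M'-M)+R,\qquad |R|\leq g(x):=d(x)+d(x+y)+|\nabla\eta(x)|\,|v(x)|.
\end{align*}
By \eqref{eq:ellipt} and the identity $\det(Y-R)=\det Y-\cof Y:R+\det R$,
\begin{align*}
|Y-R|^2\leq C_*\det(Y-R)\leq C_*\big(\det Y+|Y||R|+|R|^2\big).
\end{align*}
Using $|Y|^2\leq2|Y-R|^2+2|R|^2$ and Young's inequality, we deduce
\begin{align*}
|D(\eta v)|^2\leq4C_*\det D(\eta v)+Cg^2\qquad\text{a.e.\ in }B_s.
\end{align*}
For smooth $w$ we have
$\det Dw=\partial_1(w_1\partial_2w_2)-\partial_2(w_1\partial_1w_2)$. By
density, the determinant of the gradient of $\eta v\in H^1_0(B_s;\R^2)$
therefore has zero integral. Hence
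\begin{align*}
\|Dv\|_{L^2(B_r)}\leq\|D(\eta v)\|_{L^2(B_s)}\leq C\|g\|_{L^2(B_s)}
\leq C\Big(\e+\frac{|y|}{t-r}\,q(t)\Big).\tag*{\qedhere}
\end{align*}
\end{proof}

\section{Proof of Proposition~\ref{p:point}}\label{s:point}

We first check that the normal part of $D^2u_h(x)$ controls its tangential
part. For $j=1,2$, decompose
\begin{align*}
\partial_jDu_h(x)=a_jT_A+N_j,\qquad a_j\in\R,\quad N_j=P_A\,\partial_jDu_h(x).
\end{align*}
The symmetry of second derivatives reads
$(\partial_1Du_h)e_2=(\partial_2Du_h)e_1$, that is,
\begin{align*}
T_A(a_1e_2-a_2e_1)=N_2e_1-N_1e_2.
\end{align*}
By \eqref{eq:invert} we have $|(a_1,a_2)|\leq C_*(|N_1|+|N_2|)$, and so
\begin{align*}
|D^2u_h(x)|\leq C\big(|N_1|+|N_2|\big).
\end{align*}
Next, since $\partial_j\rho_h$ has zero integral,
\begin{align*}
N_j=\int_{B_h(x)}P_A\big(Du(z)-A\big)\,\partial_j\rho_h(x-z)\,dz.
\end{align*}
Inserting $|\partial_j\rho_h|\leq Ch^{-3}$ and \eqref{eq:taylor} with
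$X=Du(z)$, we obtain \eqref{eq:point}.\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Besides the results above, we only need the Sobolev--Poincar\'e inequality in
the plane \cite[\S4.5.2]{EG92}: there is an absolute constant $C_S$ such that
\begin{align}\label{eq:sobolev}
\|f-(f)_r\|_{L^2(B_r)}\leq C_S\|Df\|_{L^1(B_r)}
\qquad\forall r>0,\quad\forall f\in W^{1,1}(B_r;\R^{2\times2}).
\end{align}

\medskip

\noindent\textbf{Step 1.} It suffices to prove that $q(1/2)\leq C\e$. Indeed,
if $M\in K$ is a nearest point to $(Du)_{1/2}$, then
$|(Du)_{1/2}-M|\leq|Du-(Du)_{1/2}|+d$ almost everywhere, whence
\begin{align*}
\|Du-M\|_{L^2(B_{1/2})}\leq2q(1/2)+\e.
\end{align*}
As $K$ is bounded, $q(r)\leq\|Du\|_{L^2(B_1)}\leq C+\e$ for every $r$. This
settles the case $\e\geq1$. We may therefore assume that
\begin{align}\label{eq:bounded}
\e\leq1\qquad\text{and}\qquad q(r)\leq C\quad\text{for all }r\in(0,1].
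\end{align}

\medskip

\noindent\textbf{Step 2.} We choose a radius and a mollification scale. The
function $r\mapsto(1-r)^2q(r)$ is continuous and nonnegative on $[1/2,1]$ and
vanishes at $1$, so it attains its maximum at some $r\in[1/2,1)$. We fix this
$r$ and set
\begin{align*}
\delta=\frac{1-r}{2},\qquad t=r+\delta=1-\delta,\qquad h=\kappa\delta^2.
\end{align*}
Here $\kappa\in(0,1]$ will be chosen in Step~4, and the constants $C$ below do
not depend on it. Maximality gives $q(t)\leq4q(r)$. Since $\delta\leq1/4$, we
have $h\leq\delta/2$, and Lemma~\ref{l:diff} yields
\begin{align}\label{eq:omega}
\omega:=\sup_{|y|\leq h}\|Du(\cdot+y)-Du\|_{L^2(B_r)}
\leq C\big(\e+\kappa\delta\,q(r)\big).
\end{align}

\medskip

\noindent\textbf{Step 3.} We estimate $D^2u_h$ in $L^1(B_r)$. For a.e.\
$x\in B_r$, Proposition~\ref{p:point}, applied with a point $A\in K$ nearest to
$Du(x)$, gives
\begin{align*}
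h\,|D^2u_h(x)|\leq C\fint_{B_h}\Big(d(x+y)+d(x)^2+|Du(x+y)-Du(x)|^2\Big)\,dy.
\end{align*}
We integrate over $x\in B_r$, then use \eqref{eq:omega} and \eqref{eq:bounded}:
\begin{align}\label{eq:L1}
\|D^2u_h\|_{L^1(B_r)}\leq\frac Ch\big(\e+\e^2+\omega^2\big)
\leq\frac Ch\big(\e+\kappa^2\delta^2q(r)^2\big)
\leq C\Big(\frac\e h+\kappa\,q(r)\Big).
\end{align}

\medskip

\noindent\textbf{Step 4.} By Minkowski's inequality,
$\|Du-Du_h\|_{L^2(B_r)}\leq\omega$. Combining this with \eqref{eq:sobolev} for
$f=Du_h$, and then with \eqref{eq:omega} and \eqref{eq:L1}, we find
\begin{align*}
q(r)\leq\|Du-(Du_h)_r\|_{L^2(B_r)}\leq\omega+C_S\|D^2u_h\|_{L^1(B_r)}
\leq C_0\Big(\frac{\e}{\kappa\delta^2}+\kappa\,q(r)\Big),
\end{align*}
where $C_0\geq1$ depends only on $K$. The choice $\kappa=1/(2C_0)$ absorbs the
last term and leaves $\delta^2q(r)\leq4C_0^2\e$. By the maximality of $r$,
\begin{align*}
q(1/2)\leq4(1-r)^2q(r)=16\,\delta^2q(r)\leq64\,C_0^2\,\e.
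\end{align*}
In view of Step~1, this proves \eqref{eq:main}.\qed

\begin{remark}
The set $K$ entered the proof only through \eqref{eq:ellipt}, its boundedness
and Lemma~\ref{l:tangent}. The constant in \eqref{eq:main} can therefore be
computed from $C_*$, $\max_{M\in K}|M|$ and the constant in \eqref{eq:taylor}.
For the same reason, the proof applies unchanged to curves of class $C^{1,1}$,
with or without endpoints.
\end{remark}

\end{document}
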